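\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}

\title{Large independent sets from one double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked how large an independent set is forced in an $n$-vertex graph if any $7$ of its vertices include $3$ independent ones. Buci\'c and Sudakov proved a lower bound with exponent $5/12$ through a long case analysis. We give a short and elementary proof of the bound $\Omega(n^{5/12})$, which counts a single family of paths of length two in two ways.

The argument extends by induction. For $k\ge 4$, an $n$-vertex graph with $3$ independent vertices among any $2k-1$ has an independent set of size $\Omega(n^{1/(k-8/5)})$. This improves the general bound $\Omega(n^{1/(k-3/2)})$ of Buci\'c and Sudakov.
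\end{abstract}

\section{Introduction}

Suppose that every small set of vertices in a graph contains a fairly large independent set. What does this force on the graph as a whole? To be precise, let us write $\alpha_m(G)\ge r$ if each set of $m$ vertices of $G$ includes $r$ pairwise non-adjacent ones. Erd\H{o}s and Hajnal \cite{E} and Linial and Rabinovich \cite{LR} asked how small the independence number $\alpha(G)$ of such a graph can be, when $m$ and $r$ are fixed and the number of vertices $n$ grows.

The answer depends mainly on $k=\lceil \frac{m}{r-1}\rceil$. Deleting a bounded number of vertices makes $G$ free of $K_k$, so the Erd\H{o}s--Szekeres bound gives $\alpha(G)\ge\Omega(n^{1/(k-1)})$; see \cite{LR,AS}. By the work of Mattheus and Verstraete \cite{MV} and Brada\v{c} \cite{B} on off-diagonal Ramsey numbers, the absence of $K_k$ alone cannot give a larger exponent.

Erd\H{o}s and Hajnal singled out the case $(m,r)=(7,3)$. They placed the exponent between $1/3$ and $1/2$ and expected it to equal neither. Buci\'c and Sudakov \cite[Theorem 1.3]{BS} raised the lower bound to $n^{5/12-o(1)}$, and indicated that the $o(1)$ can be removed with additional care. We know of no later improvement and of no other proof. Our main purpose is to give a simple proof of their theorem.

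\begin{thm}\label{thm:73}
If $G$ has $n$ vertices and $\alpha_7(G)\ge 3$, then $\alpha(G)\ge\Omega(n^{5/12})$.
\end{thm}

For general parameters with $m\le (k-\frac12)(r-1)$, a separate argument in \cite[Theorem 1.2]{BS} gives $\alpha(G)\ge\Omega(n^{1/(k-3/2)})$. Our proof of Theorem \ref{thm:73} uses the local condition only through a counting estimate which passes to a typical neighbourhood. It therefore yields this result too, with a better exponent.

\begin{thm}\label{thm:general}
Suppose that $k=\lceil \frac{m}{r-1}\rceil\ge 4$ and $m\le (k-\frac12)(r-1)$. If $G$ has $n$ vertices and $\alpha_m(G)\ge r$, then $\alpha(G)\ge\Omega(n^{1/(k-8/5)})$.
\end{thm}

Several of our ingredients come from \cite{BS}. These are the forbidden configuration (for $m=7$, the Moser spindle), the independent sets which it produces from matchings in a neighbourhood, the attention to copies of $K_4$ minus an edge, the expansion of independent sets inside neighbourhoods, and the reduction to $r=3$. The greedy way of obtaining expansion goes back at least to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

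In \cite{BS}, the vertices lying opposite a given vertex in some $K_4$ minus an edge are divided into three classes. This leads to two rounds of case analysis, the second of which needs a dyadic decomposition and a lemma on triangle-free graphs arranged in a grid. Two changes let us dispense with all of this. First, we split the edges of each neighbourhood into matchings, which bounds all exceptional configurations at once. Second, we obtain expansion in an undirected subgraph, where \cite{BS} uses a directed one. We may then enter each edge from whichever end is more favourable, and one double count finishes the proof.

\medskip
\noindent\textbf{Organisation.} Section \ref{sec:73} contains the whole proof of Theorem \ref{thm:73}. In Section \ref{sec:general} we extend it to Theorem \ref{thm:general}. Section \ref{sec:conc} has some remarks and questions.

\medskip
\noindent\textbf{Notation.} We write $N(v)$ for the neighbourhood of $v$ and $d(v)$ for its size. Adjacency and independence always refer to all edges of $G$, even when some edges are coloured. Implicit constants may depend on $m$, $r$ and $k$, and on any parameter shown as a subscript.

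\section{From local conditions to large independent sets}

We use three standard facts about an $n$-vertex graph $G$ with $\alpha(G)\le\alpha$. By the greedy algorithm, a set inducing a subgraph of maximum degree at most $D$ has at most $(D+1)\alpha$ vertices. By Tur\'an's theorem \cite{T}, $G$ has at least $\frac{n^2}{2\alpha}-\frac n2$ edges. Finally, if $G$ is $K_s$-free, then $n=O_s(\alpha^{s-1})$ by the Erd\H{o}s--Szekeres bound \cite{ES}. The last fact is needed only in Section \ref{sec:general}.

\subsection{Three independent vertices among any seven}\label{sec:73}

A \emph{diamond} is a triple $(v,e,w)$, where $v$ and $w$ are vertices, possibly equal, and $e$ is an edge inside $N(v)\cap N(w)$. When a set $I_v$ has been assigned to each vertex $v$, we call the diamond \emph{stray} if $w\notin I_v$.

Here is the plan. Let $\alpha=\alpha(G)$ and suppose that $n$ is about $x\alpha^2$. Expansion will give about $n\alpha x^3$ paths $vaw$ which extend to a diamond $(v,ab,w)$. We will choose sets $I_v$ of size at most $\alpha$ for which few diamonds are stray, so that in effect only $n\alpha$ pairs $(v,w)$ are available as endpoints. The middle vertices belonging to one pair will induce a graph with degrees about $\alpha/x^2$ at most, so there are at most about $\alpha^2/x^2$ of them. Comparing the two counts gives $x^5=O(\alpha^2)$.

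We start with the sets $I_v$.

\begin{lem}\label{lem:stray}
Let $G$ be $K_4$-free with $\alpha_7(G)\ge3$ and $\alpha(G)=\alpha$. For each vertex $v$ there is an independent set $I_v$ such that at most $4\alpha^2$ diamonds $(v,e,w)$ are stray.
\end{lem}

\begin{proof}
We first check the following observation from \cite{BS}.
\begin{equation}\tag{$*$}\label{eq:star}
\text{If $(v,e,w)$ and $(v,e',w')$ are diamonds and $e,e'$ are equal or disjoint, then $ww'\notin E(G)$.}
\end{equation}
Suppose that $ww'$ is an edge. If $e=e'$ we have a $K_4$, so let $e$ and $e'$ be disjoint. As $G$ is $K_4$-free, neither $w$ nor $w'$ lies in $N(v)$, and hence neither equals $v$. So $\{v,w,w'\}\cup e\cup e'$ has seven vertices. An independent subset containing $v$ lies in $\{v,w,w'\}$, and one avoiding $v$ is covered by the triangles $e\cup\{w\}$ and $e'\cup\{w'\}$. Either way it has at most two vertices, contradicting $\alpha_7(G)\ge 3$.

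Let $I_v$ consist of those $w$ for which $N(v)\cap N(w)$ contains three disjoint edges. Any edge is disjoint from at least one of three disjoint edges, so $I_v$ is independent by \eqref{eq:star}.

The common neighbours of two adjacent vertices are independent, so $G[N(v)]$ has maximum degree at most $\alpha$. We can therefore split its edges greedily into at most $2\alpha$ matchings. Let $M$ be one of them. By \eqref{eq:star}, at most $\alpha$ vertices $w$ occur in diamonds $(v,e,w)$ with $e\in M$, and each $w\notin I_v$ occurs with at most two edges of $M$. Thus $M$ accounts for at most $2\alpha$ stray diamonds.
\end{proof}

Next we arrange for expansion. If some edges of $G$ are coloured red, we write $R(a)$ for the set of vertices joined to $a$ by a red edge. Note that $v\in R(a)$ if and only if $a\in R(v)$.

\begin{lem}\label{lem:red}
Let $G$ have $n$ vertices and $\alpha(G)\le\alpha$, and let $x>0$. All but at most $(x+1)\alpha n$ edges can be coloured red so that, for every vertex $a$ and every independent set $A\subseteq R(a)$, at least $x|A|$ vertices of $R(a)$ have a neighbour in $A$.
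\end{lem}

\begin{proof}
Start with all edges red. While some $a$ and $A$ violate the condition, uncolour the edges joining $a$ to $A$ and to the neighbours of $A$ in $R(a)$. This affects at least one and at most $(x+1)|A|$ edges. Since $R(a)$ only shrinks, the sets $A$ used at a given vertex $a$ are disjoint and have no edges between them. Their sizes therefore add up to at most $\alpha$, and the bound follows by summing over $a$.
\end{proof}

We now come to the double count.

\begin{prop}\label{prop:count}
Let $\lambda\ge1$ and let $G$ be a $K_4$-free graph with $n$ vertices and $\alpha(G)\le\alpha$. Suppose that each vertex $v$ is assigned a set $I_v$ of size at most $\alpha$, and that at most $\lambda n\alpha^2$ diamonds are stray. Then $n=O_\lambda(\alpha^{12/5})$.
\end{prop}

\begin{proof}
Write $n=8x\alpha^2$. We need to show that $x=O_\lambda(\alpha^{2/5})$, so we may assume $x\ge\alpha^{2/5}\ge1$. Colour $G$ as in Lemma \ref{lem:red}. By Tur\'an's theorem, the number of red edges is at least
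\[
4n\alpha x-n/2-(x+1)\alpha n\ge n\alpha x.
\]
For an ordered pair $(v,a)$ of adjacent vertices, define
\[
t(v,a)=|N(v)\cap R(a)|,\qquad W(v,a)=\{w\in R(a): w\text{ has a neighbour in }N(v)\cap R(a)\}.
\]
The set $N(v)\cap R(a)$ is independent, so it expands inside $R(a)$. So does $\{v\}$ if $va$ is red. Hence
\begin{equation}\label{eq:expand}
|W(v,a)|\ge x\,t(v,a),\qquad\text{and}\qquad t(v,a)\ge x\ \text{ if $va$ is red.}
\end{equation}
If $w\in W(v,a)\setminus I_v$, then there is a stray diamond of the form $(v,ab,w)$. A diamond arises in this way from at most two triples $(v,a,w)$, so
\begin{equation}\label{eq:stray}
\sum_{(v,a)}|W(v,a)\setminus I_v|\le2\lambda n\alpha^2.
\end{equation}

\noindent\textbf{Choosing the first edge.} Call an ordered pair $(b,a)$ of adjacent vertices \emph{heavy} if $t(b,a)>2\alpha/x$. For such a pair, \eqref{eq:expand} gives $|W(b,a)\setminus I_b|\ge x\,t(b,a)-\alpha\ge x\,t(b,a)/2$. Let $h(v,a)$ be the number of $b\in N(v)$ for which $(b,a)$ is heavy. Changing the order of summation and using \eqref{eq:stray}, we get
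\[
\sum_{(v,a):\,va\text{ red}}h(v,a)=\sum_{(b,a)\text{ heavy}}t(b,a)\le\frac{4\lambda n\alpha^2}{x}.
\]
Call $(v,a)$ \emph{good} if $va$ is red and
\[
t(a,v)\le t(v,a),\qquad h(v,a)\le 8\lambda\alpha/x^2.
\]
Each red edge has an ordering which satisfies the first inequality, while at most $n\alpha x/2$ ordered red edges violate the second. So there are at least $n\alpha x/2$ good pairs.

\medskip
\noindent\textbf{Counting from the first edge.} Put $D=20\lambda\alpha/x^2$. Let $\mathcal P$ be the set of triples $(v,a,w)$ such that $(v,a)$ is good, $w\in W(v,a)$, and $a$ has at most $D$ neighbours in $R(v)\cap R(w)$.

Fix a good pair $(v,a)$ and write $W=W(v,a)$. Then
\[
\sum_{w\in W}|N(a)\cap R(v)\cap R(w)|=\sum_{b\in N(a)\cap R(v)}|W\cap R(b)|.
\]
The sum on the right has $t(a,v)\le t(v,a)\le|W|/x$ terms. If $(b,a)$ is not heavy, then the term of $b$ is at most $2\alpha/x$, because $W\cap R(b)\subseteq R(a)\cap N(b)$. There are at most $h(v,a)$ other terms, each at most $|W|$. So the sum is at most
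\[
\frac{|W|}{x}\cdot\frac{2\alpha}{x}+\frac{8\lambda\alpha}{x^2}\,|W|\le\frac{D|W|}2.
\]
Consequently $(v,a,w)\in\mathcal P$ for at least half of the vertices $w\in W$. Since $|W|\ge x^2$ by \eqref{eq:expand}, summing over the good pairs gives
\[
|\mathcal P|\ge n\alpha x^3/4.
\]

\noindent\textbf{Counting from the endpoints.} Fix $v$ and $w$. The vertices $a$ with $(v,a,w)\in\mathcal P$ all lie in $R(v)\cap R(w)$, so they induce a graph of maximum degree at most $D$. Hence there are at most $(D+1)\alpha$ of them. At most $n\alpha$ pairs $(v,w)$ have $w\in I_v$, and the triples with $w\notin I_v$ are bounded by \eqref{eq:stray}. Therefore
\[
|\mathcal P|\le (D+1)n\alpha^2+2\lambda n\alpha^2.
\]
Comparing the two estimates and using $x\ge\alpha^{2/5}$, we obtain
\begin{equation}\label{eq:final}
x^3\le12\lambda\alpha+\frac{80\lambda\alpha^2}{x^2}\le92\lambda\alpha^{6/5}.
\end{equation}
Thus $x=O_\lambda(\alpha^{2/5})$, as required.
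\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:73}]
A $K_4$ and a triangle disjoint from it would give seven vertices with no three independent. So we can make $G$ free of $K_4$ by deleting at most four vertices. Applying Lemma \ref{lem:stray} and Proposition \ref{prop:count}, with $\lambda=4$, to the remaining graph gives $n\le 4+O(\alpha(G)^{12/5})$.
\end{proof}

\subsection{The general case}\label{sec:general}

For larger $k$ we pass to a neighbourhood repeatedly, until Proposition \ref{prop:count} applies. The only thing to keep track of is the number of stray configurations.

A \emph{$k$-diamond} is a triple $(v,K,w)$, where $K$ is a clique of size $k-2$ inside $N(v)\cap N(w)$. As before, it is \emph{stray} if $w\notin I_v$. Put $s_k=\binom{k-2}2+1$, so that $s_4=2$ and $s_k-s_{k-1}=k-3$.

\begin{lem}\label{lem:strayk}
Let $k\ge4$ and let $G$ be $K_k$-free with $\alpha_{2k-1}(G)\ge3$ and $\alpha(G)=\alpha$. For each vertex $v$ there is an independent set $I_v$ such that only $O(\alpha^{s_k})$ of the $k$-diamonds $(v,K,w)$ are stray.
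\end{lem}

\begin{proof}
If $(v,K,w)$ and $(v,K',w')$ are $k$-diamonds and $K,K'$ are equal or disjoint, then $w$ and $w'$ are not adjacent. Indeed, exactly as in \eqref{eq:star}, we would otherwise find a $K_k$, or a set $\{v,w,w'\}\cup K\cup K'$ of $2k-1$ vertices with no three independent. Let $I_v$ consist of those $w$ for which $N(v)\cap N(w)$ contains $k-1$ disjoint cliques of size $k-2$. Any set of $k-2$ vertices misses one of these cliques, so $I_v$ is independent.

The common neighbourhood of a clique of size $j$ is $K_{k-j}$-free, so it has $O(\alpha^{k-j-1})$ vertices. Using this for $j=2,\dots,k-2$, we see that each vertex of $N(v)$ lies in $O(\alpha^{(k-3)+\dots+1})=O(\alpha^{s_k-1})$ cliques of size $k-2$ inside $N(v)$. So the cliques of size $k-2$ inside $N(v)$ can be split greedily into $O(\alpha^{s_k-1})$ families of pairwise disjoint cliques. For each family, at most $\alpha$ vertices $w$ occur in $k$-diamonds $(v,K,w)$ with $K$ in the family, and each $w\notin I_v$ occurs with at most $k-2$ of its cliques. Thus each family accounts for at most $(k-2)\alpha$ stray $k$-diamonds.
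\end{proof}

\begin{prop}\label{prop:countk}
Let $k\ge4$ and $\lambda\ge1$, and let $G$ be a $K_k$-free graph with $n$ vertices and $\alpha(G)\le\alpha$. Suppose that each vertex $v$ is assigned a set $I_v$ of size at most $\alpha$, and that at most $\lambda n\alpha^{s_k}$ of the $k$-diamonds are stray. Then $n=O_\lambda(\alpha^{k-8/5})$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=4$ being Proposition \ref{prop:count}. Let $k\ge5$. We may assume $n\ge4\alpha^{k-2}$. By the greedy bound, at most $n/4+\alpha\le n/2$ vertices have degree below $n/(4\alpha)$. Fewer than $n/2$ vertices belong to the clique $K$ of more than $2k\lambda\alpha^{s_k}$ stray $k$-diamonds $(v,K,w)$. Choose a vertex $u$ of neither kind, so that $d(u)\ge n/(4\alpha)\ge\alpha^{k-3}$.

Consider the $K_{k-1}$-free graph $G[N(u)]$, with the sets $I_v\cap N(u)$. Each of its stray $(k-1)$-diamonds $(v,K,w)$ gives a different stray $k$-diamond $(v,K\cup\{u\},w)$ of $G$. So their number is at most
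\[
2k\lambda\alpha^{s_k}\le2k\lambda\, d(u)\,\alpha^{s_{k-1}}.
\]
By induction $d(u)=O_\lambda(\alpha^{k-1-8/5})$, and $n\le4\alpha\, d(u)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first reduce to $r=3$, repeating the argument of \cite[Lemma 2.1]{BS}. Let $\ell=m-(k-1)(r-1)$, so that $1\le\ell\le (r-1)/2$. Try to remove from $G$, one after another, $\ell$ sets of $2k-1$ vertices with no three independent, and then $r-1-2\ell$ cliques of size $k-1$. If we succeeded, we would have removed exactly $m$ vertices, spanning a graph with independence number at most $r-1$. So we get stuck, at an induced subgraph $G'$ with more than $n-m$ vertices which either is $K_{k-1}$-free or satisfies $\alpha_{2k-1}(G')\ge3$.

In the first case $G'$ has $O(\alpha(G)^{k-2})$ vertices and we are done. In the second case $G'$ cannot contain disjoint copies of $K_k$ and $K_{k-1}$, so deleting at most $k$ further vertices makes it $K_k$-free. Now Lemma \ref{lem:strayk} and Proposition \ref{prop:countk} give $n\le m+k+O(\alpha(G)^{k-8/5})$.
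\end{proof}

\noindent\textbf{Remark.} The general bound in \cite{BS} also covers $k=3$, where it reads $\Omega(n^{2/3})$ and comes from \cite{EFRS}. For completeness we recall the argument. By the reduction above, it suffices to treat a graph with no $C_3$ or $C_5$ and with independence number $\alpha$. As long as some independent set $A$ has fewer than $2\sqrt\alpha\,|A|$ neighbours in the current graph, delete $A$ and these neighbours. As in Lemma \ref{lem:red}, at most $(2\sqrt\alpha+1)\alpha$ vertices are deleted. If a vertex survived, its surviving neighbours would together have at least $4\alpha$ neighbours. Two of those would be adjacent, giving a closed walk of length five and hence a $C_3$ or a $C_5$. So the graph has at most $3\alpha^{3/2}$ vertices.

\section{Concluding remarks and open problems}\label{sec:conc}

We have considered only lower bounds on $\alpha(G)$. The upper bounds in \cite{BS} come from random graphs and are independent of the arguments discussed here.

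Inequality \eqref{eq:final} shows where the exponent $5/12$ comes from. Without the term $80\lambda\alpha^2/x^2$, which is contributed by the degree bound $D$, it would give $n=O(\alpha^{7/3})$. This corresponds to the exponent $3/7$, which Buci\'c and Sudakov identify as the limit of their approach.

\begin{qn}
Does $\alpha_7(G)\ge3$ force $\alpha(G)\ge\Omega(n^{3/7})$? Do the hypotheses of Proposition \ref{prop:count} already imply $n=O_\lambda(\alpha^{7/3})$?
\end{qn}

A positive answer to the second question would carry through the induction in Proposition \ref{prop:countk}, and would replace $8/5$ by $5/3$ in Theorem \ref{thm:general}. The larger problem, raised in \cite{E} and again in \cite{BS}, is to decide whether the true exponent in the $(7,3)$ case is $1/2$.

\end{document}
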